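\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\e{{\rm e}}
\newcommand\mm{{\mathfrak m}}
\newcommand\SLtwoZ{\operatorname{SL}_2(\Z)}
\newcommand\SO{\operatorname{SO}}
\newcommand\ord{\operatorname{ord}}
\newcommand\supp{\operatorname{supp}}
\newcommand\slope{\operatorname{slope}}
\newcommand\vol{\operatorname{vol}}
\newcommand\JkLm{{\rm J}_{k,L,m}}
\newcommand\MkL{{\mathcal M}_k(\Gamma_L)}
\newcommand\FkL{{\mathcal F}_k^\pm(L)}
\newcommand\KN{{\rm K}(N)}
\newcommand\smallmat[4]{\left[\begin{smallmatrix}
{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
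\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Determining orthogonal modular forms]
{Determining orthogonal modular forms from the fewest Fourier--Jacobi coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the slope of modular forms for the lattice $2U\oplus L(-1)$, at the cusp given by~$L$, has exact order $(\det L)^{-1/2}$, uniformly over all even positive definite lattices~$L$ of any given rank. We obtain a Sturm bound, valid modulo every prime, that in large weight uses the least possible number of Fourier coefficients up to a factor depending only on the rank.
\end{abstract}

\maketitle

\section{Introduction}

An orthogonal modular form is determined by finitely many of its Fourier--Jacobi coefficients, and a rigorous computation has to know how many. Take for example a paramodular Fricke eigenform $f=\sum_m\phi_m\xi^{mN}$ of weight $k=2$ and level $N=249$. The general bound in \cite{aip} says that the coefficients through $\phi_{83}$ determine~$f$. The coefficients through $\phi_1$ do not, because there is a Borcherds product that starts with~$\phi_2$ \cite{psy20}. We will see that the coefficients through $\phi_3$ determine~$f$, and that when $f$ is integral they do so modulo every prime. In any weight and level, the first nonzero coefficient $\phi_m$ of a Fricke eigenform has
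$$
m\le k\sqrt N/8.
$$
Equality occurs at level~$4$, and at every level the statement becomes false if $8$ is replaced by~$27$ (Theorems~\ref{paraupper} and~\ref{paralower}).

This article solves the corresponding problem in every dimension. Let $L$ be an even positive definite lattice of rank $r\ge1$ and determinant~$d$, let $U$ be the hyperbolic plane, and let $\Gamma_L$ be the stable orthogonal group of $2U\oplus L(-1)$. Paramodular forms, Hermitian modular forms of degree~$2$, and modular forms on the moduli spaces of polarized K3 surfaces arise from lattices of ranks $1$, $2$, and~$17$. For a nonzero modular form~$F$, let $\ord(F)$ be the index of its first nonzero Fourier--Jacobi coefficient. The problem is to find the size of
$$
\slope(L)=\inf\{\,k/\ord(F): 0\ne F\in\MkL,\ \ord(F)>0\,\}.
$$
Theorem~\ref{slopethm} gives the answer,
$$
\slope(L)\asymp_r d^{-1/2}.
$$
Here and below, a subscript~$r$ means that the implied constants depend only on the rank. Thus neither the shape of~$L$ nor the structure of its discriminant group affects the order of magnitude. The lower bound for the slope is explicit and holds modulo every prime. It yields a determining set of $O_r(k^{r+2}d^{(r+3)/2})$ Fourier coefficients (Corollary~\ref{sturm}), and for large even~$k$ this is also the order of magnitude of $\dim\MkL$. For Jacobi forms of weight~$k$ and index~$m$ for~$L$, Theorems~\ref{jacupper} and~\ref{jaclower} show that the largest order of vanishing in~$q$ is
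$$
\asymp_r(k^2d\,m^r)^{1/(r+2)}
$$
whenever $k\ge r+48$ is even and $m$ exceeds an explicit multiple of $k\sqrt d$. We do not determine the best constants as functions of~$r$. The slope here refers to the one cusp given by~$L$, not to simultaneous vanishing at all cusps.

For classical Jacobi forms of index~$m$, V.~Gritsenko and K.~Hulek \cite{gh} bounded the $q$-order by $(k+2m)/12$, and H.~Aoki \cite{aoki} bounded it by $O(k\sqrt m)$. Determining numbers of Fourier--Jacobi coefficients for general paramodular level were given by J.~Breeding, C.~Poor, and D.~Yuen \cite{bpy}. From Aoki's theorem, Aoki, T.~Ibukiyama, and Poor \cite{aip} derived the bound $kN/6$ used above. The closest earlier work is by J.~Li and H.~Wang \cite{lw}. They gave one bound for classical Jacobi forms, optimal in a certain sense, and a second bound for lattice index, from which they obtained a lower bound for the slope of orthogonal modular forms. In view of their first bound, we claim no priority for the exponents in the case of complex classical Jacobi forms, or for the resulting exponent in the paramodular upper bound. To our knowledge the matching bounds in arbitrary rank, their uniformity in~$L$, and the Sturm bounds modulo primes are new.

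Our upper bounds for orders all come from one inequality, Theorem~\ref{meanthm}: the valuation of a Jacobi form of weight~$k$, a function on a real torus introduced by Gritsenko, N.-P.~Skoruppa, and D.~Zagier \cite{gsz}, has mean at most $k/12$. Its proof specializes the Jacobi form at torsion points. This device goes back to \cite{ez}, and it was applied to slopes in \cite{br} and to congruences in \cite{rr}. Torsion of large prime order is used in \cite{aip}, following \cite{aoki}. We average along lines that equidistribute in the torus, and this makes the result uniform in the lattice. Forms of high order are produced by the dimension count of Y.-S.~Tai \cite{tai}, together with a uniform covolume estimate.

Sections~\ref{secJac} and~\ref{secOrth} set up Jacobi forms and orthogonal modular forms. Section~\ref{secMean} bounds the mean valuation. Section~\ref{secUpper} deduces the upper bounds for orders and the Sturm bound. Section~\ref{secVol} estimates the covolume of~$\Gamma_L$. Section~\ref{secLower} shows that the upper bounds have the right size. Section~\ref{secEx} works out some special cases.

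\section{Jacobi forms\label{secJac}}

\subsection{Definitions}

Write $(x,y)$ for the bilinear form of~$L$, and put $Q(x)=\frac12(x,x)$ and $|x|=(x,x)^{1/2}$. Let $L^\vee$ be the dual lattice, $L_\R=L\otimes\R$, $\e(w)=e^{2\pi iw}$, and $q=\e(\tau)$. For integers $k\ge1$ and $m\ge0$, the space $\JkLm$ consists of the holomorphic functions $\phi(\tau,z)$, with $\tau$ in the upper half plane and $z\in L\otimes\C$, that satisfy
\begin{align*}
\phi\Big(\frac{a\tau+b}{c\tau+d'},\frac z{c\tau+d'}\Big)
&=(c\tau+d')^k\,\e\Big(\frac{mcQ(z)}{c\tau+d'}\Big)\phi(\tau,z),
&&\smallmat abc{d'}\in\SLtwoZ,\\
\phi(\tau,z+\lambda\tau+\lambda')
&=\e\big(-mQ(\lambda)\tau-m(\lambda,z)\big)\phi(\tau,z),
&&\lambda,\lambda'\in L,
\end{align*}
and that have an expansion
$$
\phi(\tau,z)=\sum_{\substack{n\in\Z_{\ge0},\ \ell\in L^\vee\\ Q(\ell)\le mn}}
c(n,\ell)\,q^n\e((\ell,z)).
$$
The second law gives
\begin{equation}\label{period}
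c(n,\ell)=c\big(n+(\ell,\lambda)+mQ(\lambda),\ \ell+m\lambda\big),\quad\lambda\in L.
\end{equation}
Forms of index~$0$ are elliptic modular forms. For $L=\langle2N\rangle$, the space $\JkLm$ is the classical space ${\rm J}_{k,mN}$ of \cite{ez}.

To treat equalities and congruences together, fix a valuation ring $R$ with fraction field~$\C$ and maximal ideal~$\mm$. The choice $R=\C$, $\mm=0$ gives statements about complex forms. For any prime~$\mathfrak p$ of a number field, Chevalley's extension theorem provides an~$R$ that dominates the local ring at~$\mathfrak p$, and this choice gives congruences modulo~$\mathfrak p$. Being integrally closed, $R$ contains all roots of unity. We call a series \emph{primitive} if its coefficients lie in~$R$ and do not all lie in~$\mm$. Supports and orders always refer to the coefficients that are not in~$\mm$. In particular, a primitive Jacobi form has support and $q$-order
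$$
\supp(\phi)=\{(n,\ell):c(n,\ell)\notin\mm\},\qquad
\nu(\phi)=\min\{n:(n,\ell)\in\supp(\phi)\}.
$$
Orders add under multiplication because $R/\mm$ is a field.

The following case of Sturm's theorem is classical.

\begin{lemma}\label{valence}
A primitive modular form of weight~$w$ for $\SLtwoZ$ has order at most $w/12$.
\end{lemma}

\begin{proof}
Let $h\le w/12+1$ be the dimension of the space. Monomials in $E_4$, $E_6$, and~$\Delta$ give a basis $f_i=q^i+\cdots\in\Z[[q]]$, where $0\le i<h$. If the first $h$ coefficients of a form lie in~$\mm$ then so do its coordinates in this basis, and hence all its coefficients.
\end{proof}

\subsection{Valuation}

The next definition extends that of \cite{gsz} to our setting.

\begin{definition}
The {\bf valuation} of a primitive form $\phi\in\JkLm$, where $m\ge1$, is the function
$$
\ord(\phi;x)=\min_{(n,\ell)\in\supp(\phi)}\big(n+(\ell,x)+mQ(x)\big),\qquad x\in L_\R.
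$$
Two distinct elements of the support {\bf tie} at~$x$ if both attain the minimum.
\end{definition}

By the Cauchy--Schwarz inequality and the condition $Q(\ell)\le mn$,
\begin{equation}\label{cs}
n+(\ell,x)+mQ(x)\ge\big(\sqrt n-\sqrt{mQ(x)}\,\big)^2.
\end{equation}
So the valuation is nonnegative, and on any compact set only finitely many indices compete for the minimum. In particular the valuation is continuous. The substitution in \eqref{period} has the effect of replacing $x$ by $x+\lambda$, so the valuation is $L$-periodic. Its value at~$0$ is $\nu(\phi)$.

\section{Orthogonal modular forms\label{secOrth}}

Let $M=2U\oplus L(-1)$, of signature $(2,r+2)$, and let $\mathcal D$ be one component of its period domain. The group $\Gamma_L$ consists of the isometries of~$M$ that preserve~$\mathcal D$ and act trivially on $M^\vee/M$. The space of modular forms of weight~$k$ and trivial character is $\MkL$. In the tube domain coordinates $(\tau,z,\omega)$, with $\xi=\e(\omega)$, such a form has an expansion
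$$
F=\sum_{m\ge0}\phi_m(\tau,z)\xi^m
=\sum_{n,\ell,m}a(n,\ell,m)\,q^n\e((\ell,z))\xi^m,\qquad\phi_m\in\JkLm;
$$
see \cite{grit}. The group contains the reflection that exchanges $\tau$ and~$\omega$, so $F$ satisfies the \emph{involution condition}
\begin{equation}\label{invol}
a(n,\ell,m)=\pm a(m,\ell,n)
\end{equation}
with the plus sign.

Let $\FkL$ denote the space of all formal series $\sum_m\phi_m\xi^m$, with $\phi_m\in\JkLm$, that satisfy \eqref{invol} for a fixed choice of sign. For a primitive series, $\ord(F)$ is the least~$m$ such that $\phi_m$ is primitive. Our upper bounds hold on $\FkL$ with no assumption of convergence. In particular they apply to Fricke eigenforms for the paramodular group $\KN$, which give elements of $\FkL$ for $L=\langle2N\rangle$ once $\xi^N$ is renamed~$\xi$ \cite{aip}.

Suppose that $F$ is primitive and $c=\ord(F)\ge1$. For $n<c$, the coefficient $a(n,\ell,c)=\pm a(c,\ell,n)$ lies in~$\mm$. This gives the standard relation
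\begin{equation}\label{leading}
\nu(\phi_c)\ge c.
\end{equation}

\section{Mean valuation\label{secMean}}

\subsection{Specialization at torsion points}

For $\phi\in\JkLm$ and $x,y\in L\otimes\Q$, let
\begin{equation}\label{special}
\phi_{x,y}(\tau)=\e(mQ(x)\tau)\,\phi(\tau,x\tau+y)
=\sum_{n,\ell}c(n,\ell)\,\e((\ell,y))\,q^{n+(\ell,x)+mQ(x)}.
\end{equation}

\begin{lemma}\label{norm}
For any $v\in L$ and any prime~$p$, the function
$$
f_p=\prod_{\substack{0\le a,b<p\\(a,b)\ne(0,0)}}\big(\phi_{av/p,\,bv/p}\big)^{p^2}
$$
is a modular form of weight $kp^2(p^2-1)$ for $\SLtwoZ$.
\end{lemma}

\begin{proof}
The transformation laws of~$\phi$ give
\begin{align*}
\phi_{x+\lambda,y+\lambda'}(\tau)&=\e(-m(\lambda,y))\,\phi_{x,y}(\tau),\qquad\lambda,\lambda'\in L,\\
\phi_{x,y}(\tau+1)&=\e(mQ(x))\,\phi_{x,x+y}(\tau),\\
\phi_{x,y}(-1/\tau)&=\e(-m(x,y))\,\tau^k\phi_{y,-x}(\tau).
\end{align*}
For $x,y\in p^{-1}L$, the three constants are $p^2$-th roots of unity. So each factor of~$f_p$ depends only on $(a,b)$ modulo~$p$, and the generators of $\SLtwoZ$ permute the factors. The exponents in \eqref{special} are nonnegative by \eqref{cs}, so $f_p$ is holomorphic at the cusp.
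\end{proof}

\subsection{The valence inequality}

Let $dx$ be Euclidean measure on~$L_\R$, so that the torus $L_\R/L$ has volume~$\sqrt d$.

\begin{theorem}\label{meanthm}
Let $\phi\in\JkLm$ be primitive, where $m\ge1$. Then
$$
\frac1{\sqrt d}\int_{L_\R/L}\ord(\phi;x)\,dx\le\frac k{12}.
$$
\end{theorem}

The constant is best possible. The Dedekind eta function and the odd Jacobi theta function~$\vartheta$ both have weight $1/2$ and mean valuation $1/24$ \cite{gsz}, so every holomorphic theta block gives equality.

\begin{proof}
Let $E$ be the set of differences $\ell-\ell'$ such that $(n,\ell)$ and $(n',\ell')$ tie at some point. The substitution \eqref{period} preserves these differences, so all of them arise at points of one compact set, and therefore $E$ is finite. Also $0\notin E$, since a tie with $\ell=\ell'$ would force $n=n'$.

Fix $v\in L$ such that $(\epsilon,v)\ne0$ for all $\epsilon\in E$. We first show that
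\begin{equation}\label{line}
\int_0^1\ord(\phi;tv)\,dt\le\frac k{12}.
\end{equation}
By the choice of~$v$, two given indices tie at~$tv$ for at most one value of~$t$. So only finitely many $t\in[0,1]$ give a tie. Put $\nu=\nu(\phi)$. Any two elements $(\nu,\ell)$ of the support tie at~$0$, so their integers $(\ell,v)$ are distinct. Consequently the Laurent polynomial
$$
g(\zeta)=\sum_\ell c(\nu,\ell)\,\zeta^{(\ell,v)}
$$
is nonzero modulo~$\mm$, and it has finitely many nonzero roots in $R/\mm$. It follows that every sufficiently large prime~$p$ has two properties:
\begin{enumerate}
\item there is no tie at $av/p$ for $0<a<p$;
\item $g(\e(b/p))\notin\mm$ for $0<b<p$.
\end{enumerate}
For the second, note that $\e(b/p)$ still has multiplicative order~$p$ in $R/\mm$ when $p$ is not the residue characteristic.

Take such a prime. The series $\phi_{av/p,\,bv/p}$ has coefficients in~$R$. If $a\ne0$ then by~(1) exactly one element of the support contributes to the exponent $\ord(\phi;av/p)$ in \eqref{special}, and none contributes to a lower exponent. So the series is primitive of that order. If $a=0$ and $b\ne0$ then by~(2) it is primitive of order~$\nu$. Thus $f_p$ is primitive, and Lemmas~\ref{valence} and~\ref{norm} give
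$$
(p-1)\nu+p\sum_{a=1}^{p-1}\ord(\phi;av/p)\le\frac{k(p^2-1)}{12}.
$$
Divide by $p^2$ and let $p\to\infty$. The left side tends to the integral in \eqref{line}, and so \eqref{line} holds.

Now for each $j\ge1$ choose $v_j\in L$ that is not orthogonal to any nonzero $\ell\in L^\vee$ with $|\ell|\le j$. For large~$j$, inequality \eqref{line} applies to~$v_j$. For each nonzero $\ell\in L^\vee$, the integral $\int_0^1\e((\ell,tv_j))\,dt$ vanishes once $j\ge|\ell|$. Trigonometric polynomials are uniformly dense in the continuous functions on $L_\R/L$, so $\int_0^1\ord(\phi;tv_j)\,dt$ tends to the mean of the valuation over the torus. The theorem follows.
\end{proof}

\subsection{Determining coefficients of a Jacobi form}

For $m\ge1$, choose representatives for the $d\,m^r$ classes of $L^\vee/mL$. Let $D_m$ be the set of pairs $(n,\ell)$ such that $\ell$ is a representative and
$$
0\le n-Q(\ell)/m\le k/12.
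$$
Let $D_0$ be the set of pairs $(n,0)$ with $0\le n\le k/12$.

\begin{corollary}\label{jacsturm}
The support of any primitive $\phi\in\JkLm$ meets~$D_m$. In particular,
$$
\dim\JkLm\le|D_m|\le(k/12+1)\max\{1,d\,m^r\}.
$$
\end{corollary}

\begin{proof}
For $m=0$ this is Lemma~\ref{valence}. For $m\ge1$, the theorem gives a point~$x$ and an index $(n,\ell)\in\supp(\phi)$ such that $n+(\ell,x)+mQ(x)\le k/12$. The left side is at least $n-Q(\ell)/m$, and this quantity is invariant under \eqref{period}. The dimension bound is the case $R=\C$.
\end{proof}

\section{Upper bounds for the order\label{secUpper}}

Let $V_r$ be the volume of the unit ball in~$\R^r$, and introduce the constants
$$
\beta_r=\frac{2^{r/2}}{3V_r},\qquad\gamma_r=\binom{r+2}2\beta_r.
$$
Because $L$ is even, its nonzero vectors have length at least~$\sqrt2$. So the open ball $Q(x)<1/4$, of radius $1/\sqrt2$, injects into $L_\R/L$. This is all that we need to know about the shape of~$L$.

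\subsection{Jacobi forms}

\begin{theorem}\label{jacupper}
Let $\phi\in\JkLm$ be primitive, where $m\ge1$. Every real number $\mu$ with $0\le\mu\le\min\{\nu(\phi),m/4\}$ satisfies
\begin{equation}\label{mubound}
(4\mu)^{(r+2)/2}\le\gamma_r\,k\sqrt d\,m^{r/2}.
\end{equation}
In particular, if $m>\gamma_rk\sqrt d$ then
$$
\nu(\phi)\le\tfrac14\big(\gamma_r^2\,k^2d\,m^r\big)^{1/(r+2)}.
$$
\end{theorem}

\begin{proof}
We may take $\mu>0$. Let $\rho=\sqrt{2\mu/m}\le1/\sqrt2$. Every element of the support has $n\ge\mu$, so \eqref{cs} gives
\begin{equation}\label{peak}
\ord(\phi;x)\ge\mu\,(1-|x|/\rho)^2,\qquad|x|<\rho.
\end{equation}
This ball injects into the torus, and the valuation is nonnegative outside it. The right side of \eqref{peak} has integral $\mu V_r\rho^r/\binom{r+2}2$ over the ball. By Theorem~\ref{meanthm} this integral is at most $k\sqrt d/12$, and rearranging gives \eqref{mubound}.

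If $m>\gamma_rk\sqrt d$ then $\mu=m/4$ violates \eqref{mubound}. So $\nu(\phi)<m/4$, and we may take $\mu=\nu(\phi)$.
\end{proof}

\subsection{Fourier--Jacobi series}

\begin{theorem}\label{fjupper}
Every primitive series $F\in\FkL$ satisfies
$$
\ord(F)\le\beta_r\,k\sqrt d.
$$
\end{theorem}

\begin{proof}
We may assume that $c=\ord(F)$ is positive. The Jacobi form $\phi_c$ has index~$c$, and by \eqref{leading} its $q$-order is at least~$c$. On the ball $Q(x)<1/4$, inequality \eqref{cs} therefore gives
$$
\ord(\phi_c;x)\ge c\,\big(1-\sqrt{Q(x)}\,\big)^2\ge c/4.
$$
The ball has volume $2^{-r/2}V_r$, so Theorem~\ref{meanthm} gives $2^{-r/2}V_r\,c/4\le k\sqrt d/12$.
\end{proof}

\begin{corollary}[Sturm bound]\label{sturm}
Let $F\in\FkL$ have coefficients in~$R$. Suppose that
$$
a(n,\ell,m)\in\mm\quad\text{whenever}\quad
0\le m\le\beta_rk\sqrt d\ \text{ and }\ (n,\ell)\in D_m.
$$
Then every coefficient of~$F$ lies in~$\mm$. The number of conditions is $O_r(k^{r+2}d^{(r+3)/2})$.
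\end{corollary}

\begin{proof}
By Corollary~\ref{jacsturm}, no $\phi_m$ with $m\le\beta_rk\sqrt d$ is primitive. By the theorem, $F$ is not primitive. There are at most $(k/12+1)\big(1+d\,(\beta_rk\sqrt d)^{r+1}\big)$ conditions.
\end{proof}

\subsection{Paramodular forms}

In rank one we can give the best constant that is uniform in the level. View a primitive classical Jacobi form $\phi\in{\rm J}_{k,m}$ as having index~$m$ for $L=\langle2\rangle$. Then $\gamma_1\sqrt d=1$, and \eqref{mubound} reads
\begin{equation}\label{classical}
64\mu^3\le k^2m,\qquad0\le\mu\le\min\{\nu(\phi),m/4\}.
\end{equation}
Also, in the usual coordinate on $\R/\Z$, the function $\ord(\phi;x)-mx^2$ is concave, with values $\nu(\phi)$ at~$0$ and $\nu(\phi)-m$ at~$1$. So $\ord(\phi;x)\ge\nu(\phi)-mx(1-x)$ on $[0,1]$. Integrating recovers the bound of \cite{gh}, now for any~$R$:
\begin{equation}\label{linear}
\nu(\phi)\le(k+2m)/12.
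\end{equation}

\begin{theorem}\label{paraupper}
A primitive Fricke eigenform~$f$ of weight~$k$ for $\KN$ satisfies
$$
\ord(f)\le k\sqrt N/8.
$$
Equality is attained when $N=4$ and $4\mid k$.
\end{theorem}

\begin{proof}
Let $c=\ord(f)\ge1$. The form $\phi_c$ has classical index $cN$ and $q$-order at least~$c$. If $N\ge4$ then \eqref{classical} applies with $\mu=c$, giving $64c^2\le k^2N$. If $N\le3$ then \eqref{linear} gives $c\le k/(12-2N)$, which is less than $k\sqrt N/8$ in all three cases.

The Gritsenko lift of $\vartheta^8\in{\rm J}_{4,4}$ is a Fricke eigenform of weight~$4$ and level~$4$, with integer coefficients, whose expansion begins with $\phi_1=\vartheta^8$ \cite{gn}. Its powers give equality.
\end{proof}

\section{Covolume\label{secVol}}

The Hirzebruch--Mumford proportionality theorem, in the form of \cite[Proposition~1.2]{ghs}, says that for even~$k$,
\begin{equation}\label{hm}
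\dim\MkL=h_r\vol(\Gamma_L\backslash\mathcal D)\,k^{r+2}+O_L(k^{r+1}).
\end{equation}
Here the invariant measure on~$\mathcal D$ is fixed once for each~$r$, and $h_r>0$ depends only on~$r$. Exact volumes for several families of lattices are computed in \cite{ghs}. We need a lower bound that holds for all lattices at once, and we get it by working directly with the stable group.

\begin{proposition}\label{volprop}
We have $\vol(\Gamma_L\backslash\mathcal D)\gg_rd^{(r+3)/2}$.
\end{proposition}

\begin{proof}
Let $s=r+4$ and $\delta=s(s-1)/2$. Let $S$ be a Gram matrix of~$M$, and let $G=\SO(S)$ over~$\Q$. A prime on a matrix denotes transposition. An element of $G(\Q_p)$ preserves $M\otimes\Z_p$ and acts trivially on its discriminant group exactly when it lies in
$$
K_p=\{\,g=1+XS: X\in{\rm M}_s(\Z_p),\ X+X'+X'SX=0,\ \det g=1\,\}.
$$
Put $K=\prod_pK_p$ and $\Gamma=G(\Q)\cap K$. The intersection $\Gamma\cap\Gamma_L$ has index at most~$2$ in each of the two groups. So it suffices to bound $\vol(\Gamma\backslash G(\R))$ for a fixed Haar measure on $\SO(2,r+2)$.

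The spinor norm maps $G(\Q)$ onto the square classes of~$\Q^\times$, and its image on~$K_p$ contains all unit classes; both facts can be seen on one hyperbolic plane. Strong approximation for the spin group therefore gives $G(\mathbb A_f)=G(\Q)K$. The Tamagawa number of~$G$ is~$2$ \cite{weil}, so any nonzero invariant top degree form~$\varpi$ defined over~$\Q$ satisfies
\begin{equation}\label{tamagawa}
\vol_\varpi(\Gamma\backslash G(\R))\prod_p\vol_\varpi(K_p)=2.
\end{equation}
The Lie algebra of~$G$ consists of the matrices $YS$ with $Y$ skew-symmetric. Take $\varpi=\bigwedge_{i<j}dY_{ij}$ at the identity.

We begin with the real place. Write $S=h'S_0h$, where $S_0$ is a fixed diagonal matrix of signs and $|\det h|=\sqrt d$. Conjugation by~$h$ identifies $G(\R)$ with $\SO(S_0)$ and takes $YS$ to $(hYh')S_0$. The map $Y\mapsto hYh'$ on skew-symmetric matrices has determinant $(\det h)^{s-1}$. So the Haar measure attached in the same way to~$S_0$ is $d^{(s-1)/2}=d^{(r+3)/2}$ times the measure of~$\varpi$. By \eqref{tamagawa}, it remains to prove that $\prod_p\vol_\varpi(K_p)\ll_r1$.

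Let $\tilde p=p$ for odd~$p$, and let $\tilde p=4$ for $p=2$. In the coordinate~$X$, the group law of~$K_p$ is $(X_1,X_2)\mapsto X_1+X_2+X_1SX_2$. So the condition $X\equiv0\bmod\tilde p$ defines a subgroup~$K_p^1$, whose index is the number of residues $X\bmod\tilde p$ that occur in~$K_p$. The Cayley transform
$$
X=(1-\tfrac12YS)^{-1}Y,\qquad Y=(1+\tfrac12XS)^{-1}X
$$
is a bijection between $K_p^1$ and the skew-symmetric matrices $Y\equiv0\bmod\tilde p$. In the coordinate~$Y$ the density of~$\varpi$ is a power of $\det(1-\frac12YS)$, which is a unit. Hence $\vol_\varpi(K_p^1)=\tilde p^{\,-\delta}$. In particular, $\vol_\varpi(K_2)\le4^{s^2}$.

Let $p$ be odd. After a change of $\Z_p$-basis we have $S=S_1\oplus pS_2$, with $S_2$ integral and $S_1$ unimodular of some size $t\ge4$. Write $X=\smallmat ABCD$ accordingly. Modulo~$p$, the equations of~$K_p$ say that
$$
1+AS_1\in\SO(S_1)(\F_p),\qquad C=-B'-B'S_1A,\qquad D+D'=-B'S_1B.
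$$
The ratio $|\SO(S_1)(\F_p)|/p^{t(t-1)/2}$ equals $\prod_{i\le u}(1-p^{-2i})$ if $t=2u+1$, and it equals $(1\pm p^{-u})\prod_{i<u}(1-p^{-2i})$ if $t=2u$. Since $u\ge2$, it is at most~$1$. So the number of possible residues is at most
$$
p^{t(t-1)/2}\cdot p^{t(s-t)}\cdot p^{(s-t)(s-t-1)/2}=p^\delta,
$$
the three factors counting $A$, $B$, and~$D$. Thus $\vol_\varpi(K_p)\le1$ for every odd~$p$, and the proposition follows.
\end{proof}

\section{Existence of forms of high order\label{secLower}}

In this section $R=\C$.

\subsection{Orthogonal modular forms}

\begin{theorem}\label{slopethm}
For each $r\ge1$ there is a constant $\alpha_r>0$ such that every even positive definite lattice~$L$ of rank~$r$ and determinant~$d$ satisfies
$$
\frac1{\beta_r\sqrt d}\le\slope(L)\le\frac1{\alpha_r\sqrt d}.
$$
More precisely, for every even~$k$ that is sufficiently large in terms of~$L$, there is a nonzero $F\in\MkL$ with $\ord(F)>\alpha_rk\sqrt d$, and the number of conditions in Corollary~\ref{sturm} is $O_r(\dim\MkL)$.
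\end{theorem}

\begin{proof}
The left inequality is Theorem~\ref{fjupper}. By \eqref{hm} and Proposition~\ref{volprop}, there is a constant $b_r>0$ such that
$$
\dim\MkL\ge b_r\,k^{r+2}d^{(r+3)/2}
$$
for all large even~$k$. This proves the last assertion. For any $\alpha>0$, Corollary~\ref{jacsturm} gives
$$
\sum_{0\le m\le\alpha k\sqrt d}\dim\JkLm
\le\frac{\alpha^{r+1}}{12(r+1)}\,k^{r+2}d^{(r+3)/2}+O_{L,\alpha}(k^{r+1}).
$$
The powers of $k$ and~$d$ in the last two displays agree. Choose $\alpha=\alpha_r$ with $\alpha_r^{r+1}<12(r+1)b_r$. Then for large even~$k$, the map from $\MkL$ to the Fourier--Jacobi coefficients of index at most $\alpha_rk\sqrt d$ has nonzero kernel. Any nonzero~$F$ in the kernel has the required order, and it gives the right inequality.
\end{proof}

\subsection{Paramodular forms}

\begin{theorem}\label{paralower}
For every level~$N$ and every sufficiently large even weight~$k$, there is a nonzero Fricke eigenform~$f$ for $\KN$ with $\ord(f)>k\sqrt N/27$.
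\end{theorem}

\begin{proof}
For even~$k$, the space of paramodular cusp forms has dimension
$$
\frac{N^2k^3}{8640}\prod_{p\mid N}(1+p^{-2})+O_N(k^2);
$$
see \cite{ghs}. So one Fricke eigenspace has dimension at least $N^2k^3/17280+O_N(k^2)$. Since $c(n,-\ell)=c(n,\ell)$ in even weight, only $mN+1$ of the $2mN$ classes in Corollary~\ref{jacsturm} are needed. The vanishing of $\phi_m$ for $m\le k\sqrt N/27$ thus imposes at most
$$
\sum_{0\le m\le k\sqrt N/27}(mN+1)(k/12+1)=\frac{N^2k^3}{17496}+O_N(k^2)
$$
linear conditions. For large~$k$ this is less than the dimension.
\end{proof}

\subsection{Jacobi forms}

\begin{theorem}\label{jaclower}
Let $k\ge r+48$ be even and let $m\ge1$. There is a nonzero $\phi\in\JkLm$ with
$$
\nu(\phi)\gg_r(k^2d\,m^r)^{1/(r+2)}.
$$
\end{theorem}

\begin{proof}
The theta decomposition identifies $\JkLm$ with a space of modular forms of weight $\kappa=k-r/2$ for a Weil representation, taking values in the even functions on $L^\vee/mL$. These functions form a space of dimension $e\ge d\,m^r/2$. For $\kappa>2$, the dimension formula in \cite{bruinier} has the form $e+e\kappa/12-a_1-a_2-a_3$, where each $a_i$ is a sum of $e$ numbers in $[0,1)$. Hence
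$$
\dim\JkLm\ge e(\kappa/12-2)\ge k\,d\,m^r/48.
$$

By the transference theorem \cite{ban}, the covering radius of~$L^\vee$ times the length of a shortest nonzero vector of~$L$ is at most $r/2$. So the Voronoi cell of~$L^\vee$, which has volume $1/\sqrt d$, lies in a ball of radius~$r$. For real $\mu\ge1$, the number of indices $(n,\ell)$ with $n\le\mu$ and $Q(\ell)\le mn$ is therefore at most
$$
(\mu+1)\,V_r\sqrt d\,\big(\sqrt{2m\mu}+r\big)^r\ll_r\sqrt d\,m^{r/2}\mu^{(r+2)/2}.
$$
Take $\mu=\varepsilon\,(k^2d\,m^r)^{1/(r+2)}$, so that the right side is $\varepsilon^{(r+2)/2}k\,d\,m^r$. If $\varepsilon$ is small in terms of~$r$ and $\mu\ge1$, then there are fewer indices than the dimension, and some nonzero~$\phi$ has $\nu(\phi)>\mu$. If $\mu<1$ then the only index is $(0,0)$, and the same conclusion holds because the dimension exceeds~$1$.
\end{proof}

\section{Examples\label{secEx}}

\subsection{Paramodular forms of small weight}

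The table compares the bound of \cite{aip} with that of Theorem~\ref{paraupper}, for four spaces that occur in \cite{psy20}. For weight~$9$ and level~$16$, the computation described in \cite{psy20} used a rigorous bound of $18$ coefficients.
$$
\begin{array}{|c||c|c|c|c|}
\hline
(k,N)&(2,249)&(2,277)&(2,587)&(9,16)\\
\hline\hline
\lfloor kN/6\rfloor&83&92&195&24\\
\hline
\lfloor k\sqrt N/8\rfloor&3&4&6&4\\
\hline
\end{array}
$$

The bounds also show by hand that every weight~$2$ paramodular cusp form of level $N\le64$ is a Gritsenko lift. For $N\le60$ this was established by computation in \cite{bpy}. It suffices to consider a Fricke eigenform~$f$.

Suppose first that the sign in \eqref{invol} is plus. After subtracting the lift of~$\phi_1$, either $f=0$ or $c=\ord(f)\ge2$. In the latter case Theorem~\ref{paraupper} forces $N=64$ and $c=2$, with equality in \eqref{classical}. The proof of Theorem~\ref{jacupper} then shows that the valuation of~$\phi_2$ vanishes outside the ball in \eqref{peak}. But a cusp form has everywhere positive valuation.

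Now suppose that the sign is minus and $f\ne0$. Then $a(c,\ell,c)=0$ for all~$\ell$, so $\nu(\phi_c)\ge c+1\ge2$. Inequality \eqref{linear} gives $cN\ge11$ and then $c+1\le cN/4$. So \eqref{classical} applies, and it gives $N\ge16(c+1)^3/c\ge128$.

\subsection{Hermitian modular forms}

Let $L$ be the ring of integers of the imaginary quadratic field of discriminant~$-d$, with $Q$ the norm. The forms for~$\Gamma_L$ are Hermitian modular forms of degree~$2$. Since $\beta_2=2/(3\pi)$, they are determined, also modulo any prime, by their Fourier--Jacobi coefficients of index at most $2k\sqrt d/(3\pi)$. By Theorem~\ref{slopethm}, the exponents of $k$ and~$d$ cannot be lowered.

\subsection{K3 surfaces}

The moduli space of quasi-polarized K3 surfaces of degree~$2t$ is $\Gamma_L\backslash\mathcal D$ for $L=2E_8\oplus\langle2t\rangle$. Every lattice in the genus of~$L$ gives a one-dimensional cusp of the same space. Theorem~\ref{slopethm} says that at each of these cusps the slope lies between two absolute constant multiples of~$t^{-1/2}$.

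\end{document}
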